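\documentclass[12pt]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb, tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\goes}{\rightsquigarrow}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\title[Four relations for Kashaev's $6j$-symbol]
{Kashaev's $6j$-symbols and the quantum Teichm\"uller space:\\
a short proof of Bai's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai identified three kinds of operators that occur at a root of unity:
the canonical maps of cyclic representations of the Weyl algebra,
Kashaev's $6j$-symbols, and the intertwining operators of the quantum
Teichm\"uller space of a square. We reprove this by characterizing all
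three by the same four commutation relations. The proof uses neither the
quantum dilogarithm, nor the classification of representations of
Chekhov-Fock algebras, nor the pentagon relation for their coordinate
changes.
\end{abstract}

\maketitle

\section{Introduction}

The link invariants in Kashaev's Volume Conjecture \cite{K97}, and the
$3$-manifold invariants of Baseilhac-Benedetti \cite{BB04}, can be written
as state sums over triangulations. The weight of a tetrahedron comes from
a $6j$-symbol of the Weyl algebra $\W$ at a root of unity \cite{K94}.

The quantum Teichm\"uller space of Chekhov-Fock \cite{CF} and Kashaev
\cite{K98} belongs to dimension two. Its local representations, introduced
by Bai-Bonahon-Liu \cite{BBL}, attach a vector space to each triangle of an
ideal triangulation and an operator to each diagonal exchange. Bai
\cite{Bai} showed that the building blocks of the two theories agree. The
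purpose of this paper is to give a more direct proof.

On the algebraic side, the tensor product of a regular pair $(\mu,\nu)$ of
irreducible representations of $\W$ is a multiple of one irreducible
representation $\mu\nu$. The multiplicity space $V_{(\mu,\nu)}$ carries
its own action of $\W$, and the decomposition is given by the
\textit{canonical map} $\Omega(\mu,\nu)$. The two ways of decomposing a
triple product differ by \textit{Kashaev's $6j$-symbol}
$R(\mu,\nu,\sigma)$. On the geometric side, a square has two
triangulations, with two triangles each. An \textit{intertwining operator}
realizes the change of coordinates between them. Full definitions are in
\S\S\ref{sec:6j}--\ref{sec:action}.

\begin{thm}[Bai]\label{thm:main}
Suppose that $\W$ acts on each of $V_1,V_2,V_1',V_2'$. For a linear map
$L:V_1\otimes V_2\to V_1'\otimes V_2'$, the following conditions are
equivalent.
\begin{enumerate}
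\item[1.] For some regular pair $(\mu,\nu)$ of irreducible
representations, there are $\W$-isomorphisms
$$V_1\cong V_{(\mu,\nu)},\quad V_2\cong V_{\mu\nu},\quad
V_1'\cong V_\mu,\quad V_2'\cong V_\nu$$
that turn $L$ into a nonzero multiple of $\Omega(\mu,\nu)$.
\item[2.] For some regular triple $(\mu,\nu,\sigma)$ of irreducible
representations, there are $\W$-isomorphisms
$$V_1\cong V_{(\mu,\nu)},\quad V_2\cong V_{(\mu\nu,\sigma)},\quad
V_1'\cong V_{(\mu,\nu\sigma)},\quad V_2'\cong V_{(\nu,\sigma)}$$
that turn $L$ into a nonzero multiple of $R(\mu,\nu,\sigma)$.
\item[3.] The four actions induce a local representation of the quantum
Teichm\"uller space of the square, and $L$ is an intertwining operator
for it.
\end{enumerate}
Moreover, every intertwining operator of a local representation of the
square, whatever its central charge, satisfies these conditions for
suitable actions of $\W$.
\end{thm}

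Let $X,Y$ be the generators of $\W$, put $Z=qY^{-1}X^{-1}$, and write
$A\goes B$ for $LA=BL$. We call $L$ a \textit{flip} if it is bijective,
the four actions are irreducible and cyclic, and
\begin{align}
1\otimes X&\goes X\otimes X, \tag{a}\\
1\otimes Y&\goes X^{-1}\otimes Y+Y\otimes 1, \tag{b}\\
X\otimes Y&\goes 1\otimes Y, \tag{c}\\
Z\otimes Z&\goes Z\otimes 1. \tag{d}
\end{align}
Each condition of the theorem says that $L$ is a flip. For Condition~1
this is essentially the definition of a multiplicity space. For
Condition~3 it is a rewriting of the coordinate change. For the
$6j$-symbol, three of the relations are cancellations of adjacent factors,
and the fourth takes a three-line calculation. A consequence is the
observation of Kashaev and Baseilhac (see \cite[\S1]{Bai}) that canonical
maps and $6j$-symbols are given by the same matrices.

The proof in \cite{Bai} draws on the classification of local
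representations and the transformation law of their parameters \cite{BBL},
and on the dimension of irreducible representations of the quantum
Teichm\"uller space \cite{BL}. It reaches the $6j$-symbol by composing four
intertwining operators of a pentagon. These steps are not needed here:
the only facts we use without proof are Schur's lemma and the $q$-binomial
formula. We do keep Bai's action of $\W$ on $V_{(\mu,\nu)}$, and, like Bai,
we find the triple in Condition~2 by solving for its parameters.

Relations of the type (a)--(d) are due to Kashaev. He lists three monomial
relations for the explicit $6j$-symbol in \cite[(2.1)]{K94}, and the full
set is a form of his coordinate change in \cite{K98}, which Guo-Liu
\cite{GL} compared with that of Chekhov-Fock. The underlying rational
solution of the pentagon equation is studied by Kashaev-Sergeev \cite{KS}.
Geer-Kashaev-Turaev \cite{GKT} develop a calculus of operators on
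multiplicity spaces. Frenkel-Kim \cite{FK}, Kim \cite{Kim} and Ishibashi
\cite{Ish} obtain related comparisons from explicit quantum dilogarithm
formulas. Our contribution is the direct verification of (a)--(d) for the
$6j$-symbol, and the resulting route to Theorem~\ref{thm:main}.

\section{Kashaev's $6j$-symbol}\label{sec:6j}

As in \cite{Bai}, $q^2$ is a primitive $N$-th root of unity and
$q^N=(-1)^{N+1}$. All representations are complex and finite dimensional.

\subsection{Cyclic representations of the Weyl algebra}

The Hopf algebra $\W$ has generators $X^{\pm1},Y$, with
$$XY=q^2YX,\qquad \Delta(X)=X\otimes X,\qquad
\Delta(Y)=X^{-1}\otimes Y+Y\otimes1.$$
A representation is \textit{cyclic} when $Y$ is invertible in it. The
operator $Z=qY^{-1}X^{-1}$ is then defined, and
\begin{equation}\label{eq:XYZ}
YZ=q^2ZY,\qquad ZX=q^2XZ,\qquad XYZ=YZX=ZXY=q.
\end{equation}

\begin{lem}\label{lem:reps}
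For $x,y\in\C^*$, there is an $N$-dimensional irreducible representation
such that every representation with $X^N=x$ and $Y^N=y$ is a direct sum of
copies of it. In it, $Z^N=1/(xy)$.
\end{lem}

\begin{proof}
Fix $\xi$ with $\xi^N=x$. On a basis $e_0,\dots,e_{N-1}$, put
$Xe_k=\xi q^{2k}e_k$ and $Ye_k=e_{k+1}$, where $e_N=ye_0$. This is
irreducible because $Y$ permutes the eigenlines of $X$ cyclically. In any
representation with $X^N=x$ and $Y^N=y$, the operator $X$ is
diagonalizable, and $Y^k$ maps its $\xi$-eigenspace isomorphically onto
its $\xi q^{2k}$-eigenspace. So a basis of the $\xi$-eigenspace splits the
representation into copies of the one above. Finally,
$Z^{-N}=q^{-N}(XY)^N=q^{-N^2}xy=xy$.
\end{proof}

Since $X^N$ and $Y^N$ are central, an irreducible cyclic representation
$\mu$ is thus classified by the scalars $x_\mu,y_\mu$ by which they act.
We call these its \textit{parameters}, and denote its space by $V_\mu$.

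\subsection{Clebsch-Gordan operators and $6j$-symbols}

In a tensor product of representations, $W_i$ denotes the action of $W$ on
the $i$-th factor. Likewise $W_{12}$, $W_{23}$ and $W_{123}$ denote its
action, through $\Delta$, on the factors indicated. For instance,
$$Y_{12}=X_1^{-1}Y_2+Y_1,\qquad Y_{123}=X_1^{-1}Y_{23}+Y_1,\qquad
Z_{12}=qY_{12}^{-1}X_{12}^{-1}.$$
A pair or triple of cyclic representations is \textit{regular} if all
tensor products of consecutive terms are cyclic.

Let $\mu,\nu$ be irreducible and cyclic. The $q$-binomial formula gives
$(A+B)^N=A^N+B^N$ whenever $AB=q^2BA$. Hence $X_{12}^N$ and $Y_{12}^N$ act
on $V_\mu\otimes V_\nu$ by the scalars
\begin{equation}\label{eq:product}
x_{\mu\nu}=x_\mu x_\nu,\qquad y_{\mu\nu}=x_\mu^{-1}y_\nu+y_\mu .
\end{equation}
The pair is regular exactly when $y_{\mu\nu}\neq0$. In that case, by
Lemma~\ref{lem:reps}, $\mu\otimes\nu$ is a sum of $N$ copies of the
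irreducible representation $\mu\nu$ with parameters \eqref{eq:product}. By
Schur's lemma, the space of \textit{Clebsch-Gordan operators}
$V_{(\mu,\nu)}=\Hom_\W(V_{\mu\nu},V_\mu\otimes V_\nu)$ has dimension $N$,
and the \textit{canonical map}
$$\Omega(\mu,\nu):V_{(\mu,\nu)}\otimes V_{\mu\nu}\to V_\mu\otimes V_\nu,
\qquad f\otimes v\mapsto f(v),$$
is bijective.

For a regular triple, put
$M=\Hom_\W(V_{\mu\nu\sigma},V_\mu\otimes V_\nu\otimes V_\sigma)$.
Decomposing the triple product in two steps gives two isomorphisms
\begin{align*}
I&:V_{(\mu,\nu)}\otimes V_{(\mu\nu,\sigma)}\to M,&
I(f\otimes g)&=(f\otimes\Id)\circ g,\\
J&:V_{(\mu,\nu\sigma)}\otimes V_{(\nu,\sigma)}\to M,&
J(f\otimes g)&=(\Id\otimes g)\circ f.
\end{align*}
\textit{Kashaev's $6j$-symbol} is $R(\mu,\nu,\sigma)=J^{-1}I$. The equation
$JR=I$ is the five-term relation that defines $R$ in \cite{Bai}.

\section{The quantum Teichm\"uller space}\label{sec:QTS}

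\subsection{The triangle algebra}

The \textit{triangle algebra} $\T$ is generated by
$X^{\pm1},Y^{\pm1},Z^{\pm1}$, subject to $XY=q^2YX$, $YZ=q^2ZY$ and
$ZX=q^2XZ$. The central element $q^{-1}XYZ$ acts on an irreducible
representation by a scalar, its \textit{central charge}. In a triangle
with vertices $i<j<k$ in counterclockwise order, we attach $X,Y,Z$ to the
sides $ij$, $ik$, $jk$ respectively.

\subsection{Local representations for the square}

Let $\lambda,\lambda'$ be the triangulations of the square in
Figure~\ref{fig:square}. We write $E_i,E_i'$ for the generators attached to
their edges (these are $X_i,X_i'$ in \cite{Bai}). The
\textit{Chekhov-Fock algebras} of $\lambda$ and $\lambda'$ are the
subalgebras of $\T\otimes\T$ generated, respectively, by the following two
columns and their inverses:
\begin{equation}\label{eq:edges}
\begin{aligned}
E_1&=X\otimes1,&\qquad\qquad E_1'&=X\otimes1,\\
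E_2&=1\otimes Y,& E_2'&=Y\otimes1,\\
E_3&=1\otimes Z,& E_3'&=1\otimes Z,\\
E_4&=Z\otimes1,& E_4'&=1\otimes X,\\
E_5&=Y\otimes X,& E_5'&=Z\otimes Y.
\end{aligned}
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.7, every node/.style={font=\small}]
\draw (0,0) rectangle (1,1);
\draw (0,0)--(1,1);
\node[above right] at (1,1) {$0$}; \node[above left] at (0,1) {$1$};
\node[below left] at (0,0) {$2$};  \node[below right] at (1,0) {$3$};
\node[above] at (.5,1) {$E_1$}; \node[right] at (1,.5) {$E_2$};
\node[below] at (.5,0) {$E_3$}; \node[left] at (0,.5) {$E_4$};
\node[fill=white] at (.5,.5) {$E_5$};
\node at (.25,.75) {$V_1$}; \node at (.75,.25) {$V_2$};
\draw[->] (1.4,.5)--node[above]{$L$}(1.8,.5);
\begin{scope}[shift={(2.2,0)}]
\draw (0,0) rectangle (1,1);
\draw (0,1)--(1,0);
\node[above right] at (1,1) {$0$}; \node[above left] at (0,1) {$1$};
\node[below left] at (0,0) {$2$};  \node[below right] at (1,0) {$3$};
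\node[above] at (.5,1) {$E_1'$}; \node[right] at (1,.5) {$E_2'$};
\node[below] at (.5,0) {$E_3'$}; \node[left] at (0,.5) {$E_4'$};
\node[fill=white] at (.5,.5) {$E_5'$};
\node at (.75,.75) {$V_1'$}; \node at (.25,.25) {$V_2'$};
\end{scope}
\end{tikzpicture}
\caption{The triangulations $\lambda$ and $\lambda'$}\label{fig:square}
\end{figure}

The coordinate change $\Phi$ from $\lambda'$ to $\lambda$ is defined by
$\Phi(E_5')=E_5^{-1}$ and
$$\Phi(E_i')=(1+qE_5)E_i\ \ (i=1,3),\qquad
\Phi(E_i')=(1+qE_5^{-1})^{-1}E_i\ \ (i=2,4);$$
see \cite{CF,BBL}. Irreducible representations of $\T$ on
$V_1,V_2,V_1',V_2'$ make the $E_i$ act on $V_1\otimes V_2$ and the $E_i'$
act on $V_1'\otimes V_2'$. These two actions form a \textit{local
representation} of the quantum Teichm\"uller space, with
\textit{intertwining operator} $L$, if $L$ is bijective, the operators
$1+qE_5^{\pm1}$ are invertible, and $\Phi(E_i')\goes E_i'$ for all $i$.

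For bijective $L$, the relation $\goes$ respects sums, products and
inverses. The conditions on $L$ can therefore be rewritten as
\begin{equation}\label{eq:CF}
\begin{aligned}
E_i^{-1}&\goes (E_i')^{-1}\bigl(1+q(E_5')^{-1}\bigr)&&(i=1,3),\\
E_i&\goes(1+qE_5')E_i'&&(i=2,4),\\
E_5&\goes (E_5')^{-1}.
\end{aligned}
\end{equation}
The invertibility of $1+qE_5^{\pm1}$ follows from \eqref{eq:CF}, so it need
not be checked separately.

\section{From the Weyl algebra to the triangle algebra}\label{sec:induce}

By \eqref{eq:XYZ}, an irreducible cyclic representation of $\W$ is the same
thing as an irreducible representation of $\T$ with central charge $1$.
This is how the four actions in Theorem~\ref{thm:main} induce
representations of the Chekhov-Fock algebras, as in \cite[\S4]{Bai}.
Condition~3 thus says that the four actions are irreducible and cyclic,
and that $L$ is a bijection satisfying \eqref{eq:CF}.

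\section{The action on the Clebsch-Gordan operators}\label{sec:action}

For a regular pair $(\mu,\nu)$ of irreducible representations, define three
operators on $V_\mu\otimes V_\nu$ by
\begin{equation}\label{eq:hat}
\wh X=Y_2Y_{12}^{-1},\qquad \wh Y=Y_1Z_2,\qquad \wh Z=Z_1Z_{12}^{-1}.
\end{equation}
The first two equal $(X_1^{-1}+Y_1Y_2^{-1})^{-1}$ and
$q^{-1}Y_1X_2^{-1}Y_2^{-1}$, the operators of \cite[\S5]{Bai}.

\begin{lem}\label{lem:action}
The operators \eqref{eq:hat} represent $X,Y,Z$ in a cyclic representation
$W\mapsto\wh W$ that commutes with $\mu\otimes\nu$. The rule
$W\cdot f=\wh W\circ f$ makes $V_{(\mu,\nu)}$ an irreducible cyclic
representation, with parameters
\begin{equation}\label{eq:param}
x_{(\mu,\nu)}=\frac{y_\nu}{y_{\mu\nu}},\qquad
y_{(\mu,\nu)}=\frac{y_\mu}{x_\nu y_\nu}.
\end{equation}
\end{lem}

\begin{proof}
The operators $Y_2$ and $Y_{12}$ commute, and conjugation by $X_{12}$
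multiplies each by $q^2$. So $\wh X$ commutes with $X_{12}$ and $Y_{12}$. So
does $\wh Y$, since by \eqref{eq:XYZ} it commutes with each of $X_1X_2$,
$X_1^{-1}Y_2$ and $Y_1$. Now $YZ=q^2ZY$ gives $\wh X\wh Y=q^2\wh Y\wh X$, and
$YZ=qX^{-1}$ gives
$$\wh X\wh Y\wh Z=Y_{12}^{-1}(Y_1Z_1)(Y_2Z_2)Z_{12}^{-1}
=q^2(Z_{12}X_{12}Y_{12})^{-1}=q.$$
Taking $N$-th powers of $\wh X$ and $\wh Y$ gives \eqref{eq:param}.
Irreducibility follows from Lemma~\ref{lem:reps}, as
$\dim V_{(\mu,\nu)}=N$.
\end{proof}

\begin{lem}\label{lem:flip}
Let $L$ be bijective and let the four actions be irreducible and cyclic.
Then $L$ is a flip if and only if the actions on $V_1',V_2'$ form a regular
pair and
\begin{equation}\label{eq:star}
1\otimes W\goes W_{12},\qquad W\otimes1\goes\wh W
\qquad\text{for all }W\in\W.
\end{equation}
\end{lem}

\begin{proof}
Relations (a) and (b) are the first half of \eqref{eq:star}, and (b) forces
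$Y_{12}$ to be invertible. Given these, (c) and (d) are equivalent to
$X\otimes1\goes Y_2Y_{12}^{-1}$ and $Z\otimes1\goes Z_1Z_{12}^{-1}$. This is
the second half, because any two of $X,Y,Z$ determine the third.
\end{proof}

\begin{prop}\label{prop:Omega}
Every canonical map is a flip. Conversely, let $L$ be a flip, and let
$\mu,\nu$ be the actions on $V_1',V_2'$. Then
$L=\Omega(\mu,\nu)\circ(\phi_1\otimes\phi_2)$ for some $\W$-isomorphisms
$\phi_1:V_1\to V_{(\mu,\nu)}$ and $\phi_2:V_2\to V_{\mu\nu}$.
\end{prop}

\begin{proof}
For $\Omega$, the relations \eqref{eq:star} read $f(Wv)=W_{12}f(v)$ and
$(W\cdot f)(v)=\wh Wf(v)$, and both hold by definition.

If $L$ is a flip and $u\in V_1$ is nonzero, then $v\mapsto L(u\otimes v)$ is
a $\W$-linear embedding of $V_2$ in $V_\mu\otimes V_\nu$, by the first half
of \eqref{eq:star}. So we may identify $V_2$ with $V_{\mu\nu}$. Then
$\phi_1(u)=L(u\otimes\,\cdot\,)$ defines a linear map
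$V_1\to V_{(\mu,\nu)}$ with $L=\Omega\circ(\phi_1\otimes\Id)$. It is
bijective because $L$ and $\Omega$ are, and $\W$-linear by the second half
of \eqref{eq:star}.
\end{proof}

\section{Canonical maps, $6j$-symbols and intertwining operators are flips}

We now prove Theorem~\ref{thm:main}. Being a flip is unaffected by nonzero
scalars and by $\W$-isomorphisms of the four spaces. So, by
Proposition~\ref{prop:Omega}, Condition~1 holds if and only if $L$ is a
flip.

\begin{proof}[Proof of $1\Leftrightarrow3$]
Under either condition, $L$ is bijective and the four actions are
irreducible and cyclic. Substitute \eqref{eq:edges} in \eqref{eq:CF}, taking
the edges in the order $2,3,1,4,5$, and simplify with \eqref{eq:XYZ}:
\begin{equation}\label{eq:five}
\begin{aligned}
1\otimes Y&\goes(1+qZ_1Y_2)Y_1=Y_1+X_1^{-1}Y_2=Y_{12},\\
1\otimes Z^{-1}&\goes Z_2^{-1}(1+qZ_1^{-1}Y_2^{-1})
  =Z_2^{-1}+Z_1^{-1}X_2=Z_{12}^{-1},\\
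X^{-1}\otimes1&\goes X_1^{-1}(1+qZ_1^{-1}Y_2^{-1})
  =X_1^{-1}+Y_1Y_2^{-1}=\wh X^{-1},\\
Z\otimes1&\goes(1+qZ_1Y_2)X_2=X_2+Z_1Z_2^{-1}=\wh Z,\\
Y\otimes X&\goes Z_1^{-1}Y_2^{-1}=(Y_1X_1)(Z_2X_2)=\wh YX_{12}.
\end{aligned}
\end{equation}
The first line is (b). It makes $Y_{12}$ invertible, so the later lines make
sense; the second uses $Z_{12}^{-1}=q^{-1}X_{12}Y_{12}$. Since any two of
$X,Y,Z$ determine the third, the first four lines are equivalent to
\eqref{eq:star}, and the fifth follows from \eqref{eq:star}. Now apply
Lemma~\ref{lem:flip}.
\end{proof}

\begin{proof}[Proof of $2\Rightarrow1$]
We must show that $R=J^{-1}I$ is a flip. Transport the four actions to $M$,
the first two by $I$ and the last two by $J$. Then $X,Y,Z$ act by left
composition with the following operators on
$V_\mu\otimes V_\nu\otimes V_\sigma$:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & X & Y & Z\\ \hline
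V_{(\mu,\nu)} & Y_2Y_{12}^{-1} & Y_1Z_2 & Z_1Z_{12}^{-1}\\
V_{(\mu\nu,\sigma)} & Y_3Y_{123}^{-1} & Y_{12}Z_3 & Z_{12}Z_{123}^{-1}\\
\hline
V_{(\mu,\nu\sigma)} & Y_{23}Y_{123}^{-1} & Y_1Z_{23} & Z_1Z_{123}^{-1}\\
V_{(\nu,\sigma)} & Y_3Y_{23}^{-1} & Y_2Z_3 & Z_2Z_{23}^{-1}
\end{array}$$
The first and last rows are \eqref{eq:hat} itself. The second follows from
\eqref{eq:hat} because $f\in V_{(\mu,\nu)}$ intertwines the action of $W$ on
$V_{\mu\nu}$ with $W_{12}$. The third follows in the same way, with
$g\in V_{(\nu,\sigma)}$ and $W_{23}$.

Relations (a), (c) and (d) for $R$ are now the identities
\begin{align*}
Y_3Y_{123}^{-1}&=(Y_3Y_{23}^{-1})(Y_{23}Y_{123}^{-1}),\\
(Y_2Y_{12}^{-1})(Y_{12}Z_3)&=Y_2Z_3,\\
(Z_1Z_{12}^{-1})(Z_{12}Z_{123}^{-1})&=Z_1Z_{123}^{-1}.
\end{align*}
For (b), note that $Y_{23}Z_{23}=qX_2^{-1}X_3^{-1}=X_2^{-1}Y_3Z_3$. The right
side of (b) is therefore
\begin{align*}
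Y_{123}Y_{23}^{-1}\,Y_2Z_3+Y_1Z_{23}
&=X_1^{-1}Y_2Z_3+Y_1Y_{23}^{-1}\bigl(Y_2Z_3+Y_{23}Z_{23}\bigr)\\
&=X_1^{-1}Y_2Z_3+Y_1Y_{23}^{-1}\bigl(Y_2+X_2^{-1}Y_3\bigr)Z_3\\
&=\bigl(X_1^{-1}Y_2+Y_1\bigr)Z_3=Y_{12}Z_3,
\end{align*}
which is its left side.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2$]
Let $L$ be a flip, and let $\alpha,\beta$ be the actions on $V_1',V_2'$. It
suffices to find a regular triple with $V_{(\mu,\nu\sigma)}\cong V_\alpha$
and $V_{(\nu,\sigma)}\cong V_\beta$. Indeed, $R(\mu,\nu,\sigma)$ and $L$ are
then flips with the same target, and Proposition~\ref{prop:Omega}
identifies both with $\Omega(\alpha,\beta)$.

Take $t\neq0$ and put $s=1-tx_\beta y_\beta$. Define $\mu,\nu,\sigma$ by
\begin{align*}
x_\mu^{-1}&=x_\alpha^{-1}-tx_\beta y_\alpha/s,&
x_\nu&=x_\beta/s,& x_\sigma&=t,\\
y_\mu&=y_\alpha/s,& y_\nu&=y_\beta,& y_\sigma&=1/t,
\end{align*}
with $t$ small enough that $s$ and $x_\mu^{-1}$ are nonzero. By
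\eqref{eq:product},
$$y_{\mu\nu}=y_{\alpha\beta},\qquad
y_{\nu\sigma}=\frac1{tx_\beta},\qquad
y_{\mu\nu\sigma}=\frac1{tx_\alpha x_\beta}.$$
These are nonzero, since $(\alpha,\beta)$ is regular. So the triple is
regular. As $x_\sigma y_\sigma=1$ and $x_{\nu\sigma}y_{\nu\sigma}=1/s$,
formula \eqref{eq:param} gives the parameters $(x_\beta,y_\beta)$ for
$V_{(\nu,\sigma)}$ and $(x_\alpha,y_\alpha)$ for $V_{(\mu,\nu\sigma)}$.
\end{proof}

\begin{proof}[Proof of the last assertion]
Let $L$ be a bijection satisfying \eqref{eq:CF} for irreducible
representations of $\T$ with arbitrary central charges
$h_1,h_2,h_1',h_2'$. By \S\ref{sec:induce}, it suffices to make all four
charges equal to $1$ without losing \eqref{eq:CF}.\footnote{The arXiv
version of \cite[\S3.4]{Bai} normalizes the central charge by rescaling
$E_5$ and $E_5'$. This does not preserve \eqref{eq:CF}, so we rescale two
sides of the square instead.}

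Divide $X$ on $V_1$ and $V_1'$ by $h_1'$, and divide $Z$ on $V_2$ and $V_2'$
by $h_2'$. This rescales $E_i$ and $E_i'$ equally for $i=1,3$, so it
preserves \eqref{eq:CF}, and now $h_1'=h_2'=1$. Next multiply $Y$ on $V_1$
by a scalar and $X$ on $V_2$ by its inverse, so that $h_1=1$. This changes
none of the $E_i$.

The simplifications in \eqref{eq:five} use only $h_1'=h_2'=1$, so
\eqref{eq:five} holds. Since $h_1=1$, its third and fourth lines give
$Y\otimes1\goes\wh Y$, and the fifth then gives $1\otimes X\goes X_{12}$.
With the first two lines, $1\otimes XYZ\goes X_{12}Y_{12}Z_{12}=q$. Hence
$h_2=1$ as well.
\end{proof}

\end{document}
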